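\documentclass[a4paper]{article}
\usepackage[a4paper,left=3cm,bottom=2.5cm,right=3cm,top=2.5cm]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Minimax adaptive estimation of the invariant density of a jump diffusion in integrated risk over anisotropic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary diffusion with L\'evy-type jumps in dimension $d\ge3$ is observed continuously on $[0,T]$. Its invariant density has unknown anisotropic H\"older smoothness $\beta_1\le\dots\le\beta_d$, and we put $s=\sum_{i\ge3}1/\beta_i$. When $\beta_2<\beta_3$, the best known bound for the integrated squared risk, with or without jumps, is $(\log T/T)^{2/(2+s)}$, which is the pointwise minimax rate for continuous diffusions.

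We show that this bound is not optimal. For $s<2$ the minimax rate is $T^{-2/(2+s)}(\log T)^{(2-s)/(2+s)}$. For $s\ge2$ the logarithm disappears, and the rate is $T^{-2/(2+s)}$ up to a factor $(\log\log T)^{5/2}$. When $\beta_2=\beta_3$ it is exactly $T^{-2/(2+s)}$.

A single nonlinear estimator, with no constant to calibrate, achieves these bounds for all $\beta\in(0,\infty)^d$. The lower bounds allow jumps of infinite activity.
\end{abstract}

\section{Introduction}
Stochastic differential equations with jumps are common models in finance and biology, and their long-run behaviour is described by the invariant density. Let $d\ge3$ and let $X$ be a stationary solution of
\begin{equation}\label{eq:model}
X_t=X_0+\int_0^tb(X_u)\,du+\int_0^ta(X_u)\,dW_u+\int_0^t\int_{\R^d\setminus\{0\}}\gamma(X_{u-})\zeta\,\tilde{\mathcal N}(du,d\zeta),
\end{equation}
where $W$ is a Brownian motion and $\tilde{\mathcal N}$ a compensated Poisson measure with intensity $du\,F(d\zeta)$. From $X^T=(X_t)_{0\le t\le T}$ we estimate the invariant density $\mu$ on a cube $A$, with the risk $\E\|\hat\mu-\mu\|_A^2=\E\int_A(\hat\mu-\mu)^2$. The density has H\"older smoothness $\beta_i$ in the $i$-th direction. We label the coordinates so that $\beta_1\le\dots\le\beta_d$ and set
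\[
s:=\sum_{i=3}^d\frac1{\beta_i}=\frac{d-2}{\bar\beta_3},
\]
so that $\bar\beta_3$ is the harmonic mean of $\beta_3,\dots,\beta_d$. Neither $\beta$ nor the labelling is known to the statistician.

For reversible diffusions, Dalalyan and Reiss \cite{DR} found rates faster than those of i.i.d.\ density estimation, and Strauch \cite{Strauch} obtained adaptive anisotropic versions. Amorino and Gloter \cite{AG1} treated the model \eqref{eq:model}. Their main theorem bounds the integrated risk of a Goldenshluger--Lepski estimator by $T^{-2\bar\beta/(2\bar\beta+d-2)}$, where $\bar\beta$ is the harmonic mean of all the $\beta_i$. Related results concern the dimensions one and two \cite{AN} and the sup-norm risk \cite{DST}.

Two later works are the closest to ours. Amorino \cite{Am} improved the bound of \cite{AG1} to $(\log T/T)^{2/(2+s)}$ for known $\beta$. She also proved the pointwise lower bound $T^{-2/(2+s)}$ for small jumps of finite activity. For continuous diffusions, Amorino and Gloter \cite{AG2} identified the pointwise minimax rate: it is $(\log T/T)^{2/(2+s)}$ if $\beta_2<\beta_3$ and $T^{-2/(2+s)}$ if $\beta_2=\beta_3$. They gave an adaptive procedure for the same two rates in $L^2(A)$. The lower bounds in both works are pointwise, and we know of none for the integrated risk.

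We prove that the integrated and the pointwise rates differ. Define
\begin{equation}\label{eq:rate}
\varphi_T(\beta):=\begin{cases}
T^{-\frac2{2+s}}&\text{if }\beta_2=\beta_3,\\
T^{-\frac2{2+s}}(\log T)^{\frac{2-s}{2+s}}&\text{if }\beta_2<\beta_3\text{ and }s<2,\\
T^{-\frac2{2+s}}&\text{if }\beta_2<\beta_3\text{ and }s\ge2.
\end{cases}
\end{equation}
No estimator has maximal risk of smaller order than $\varphi_T(\beta)$. One estimator, the same for all $\beta$, has risk $O(\varphi_T(\beta))$ in the first two cases and $O(\varphi_T(\beta)(\log\log T)^{5/2})$ in the third. Whenever $\beta_2<\beta_3$, this improves on \cite{Am,AG2} by a power of $\log T$, also in the absence of jumps.

The gain has the following origin. A multiscale decomposition in the $d-2$ smoothest directions leaves bounded functions of two variables, observed in a noise to which each of $n\asymp\log T$ dyadic scales contributes equally. If such a function is bounded by $B$ noise units, the immediate risk bounds are $B^2$ and $n$. We show in Proposition \ref{prop:tree} that the order $B$ can be reached, up to a power of $\log(n/B)$. The oscillations at fine scales use up the room between the local mean of the function and its upper bound. They therefore carry information on the coarse coefficients, which a nonlinear estimator can extract.

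We also need less from the model than \cite{AG1,Am}. For the upper bounds, the L\'evy measure need not have a density, full support or exponential moments, and $\gamma$ may be singular. All constants are uniform over the model, a point raised in \cite{Am} and settled for continuous diffusions in \cite{AG2}.

Two limitations should be stated. First, we do not close the gap $(\log\log T)^{5/2}$ in the third case of \eqref{eq:rate}. Second, the lower bound for all $\beta$ is over a class in which the drift and its Lipschitz constant have no prescribed bounds. When such bounds are prescribed, we prove it for $\beta_3>2$.

Section \ref{S:model} contains the assumptions, Section \ref{S:construction} the construction of the estimator and Section \ref{S:main} the results. The rates are proved in Section \ref{S:proofrates}, the adaptive results in Section \ref{S:proofadapt} and the lower bound in Section \ref{S:prooflower}. The lemmas are proved in the Appendix.

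\section{Model Assumptions}\label{S:model}
In \eqref{eq:model}, $b$ takes values in $\R^d$, $a$ and $\gamma$ take values in $\R^{d\times d}$, and $X_0$, $W$, $\tilde{\mathcal N}$ are independent. Up to a translation and a dilation, $A=[0,1]^d$. We denote by $P_t$ the semigroup, by $\cA$ the generator and by $\alpha_X(t)$ the strong mixing coefficient of $X$ at lag $t$. We write $\mu(f)=\int f\mu\,dx$.

\medskip\noindent\textbf{A1}: \textit{The functions $b$, $a$, $\gamma$ are globally Lipschitz and $\int|\zeta|^2F(d\zeta)<\infty$; the case $F=0$ is allowed. The process is stationary and $X_0$ has a density $\mu$.}

\medskip\noindent\textbf{A2 (Non-degeneracy and mixing)}: \textit{For some $c_0\ge1$, we have $aa^T\succeq c_0^{-1}I$ and $c_0^{-1}\le\mu\le c_0$ on $A$, and $\int_0^\infty\alpha_X(t)\,dt\le c_0$.}

\medskip\noindent The upper bounds use only A1 and A2. The next condition bears directly on the coefficients and is weaker than the assumptions of \cite{AG1}.

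\medskip\noindent\textbf{A3 (Coefficients)}: \textit{For some $c_1\ge1$, the functions $b$, $a$, $\gamma$ and their Lipschitz constants are bounded by $c_1$, and $aa^T\succeq c_1^{-1}I$. Moreover $\langle x,b(x)\rangle\le-|x|/c_1$ for $|x|\ge c_1$, and $\int(|\zeta|^2+|\zeta|^{2-1/c_1})F(d\zeta)\le c_1$.}

\begin{lemma}\label{lem:A3}
Suppose that A1 and A3 hold and that $\mu$ is bounded and continuous. Then A2 holds with $c_0$ depending only on $d$, $c_1$ and $\|\mu\|_\infty$.
\end{lemma}

Mixing is used through the bound $\alpha_X(t)\le c_0/t$ and the following form of Davydov's inequality (see \cite{DP}). Let $U,U'$ take values in a separable Hilbert space and be measurable for $\sigma$-fields with strong mixing coefficient $\alpha$. Then, for $2<q<\infty$,
\begin{equation}\label{eq:cov}
|\E\langle U,U'\rangle-\langle\E U,\E U'\rangle|\le C_q\,\alpha^{1-2/q}\,\|U\|_{L^q}\|U'\|_{L^q}.
\end{equation}

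\section{Construction of the estimator}\label{S:construction}
\begin{definition}
Let $\beta,\cL\in(0,\infty)^d$ and let $r_i$ be the largest integer strictly smaller than $\beta_i$. A function $g$ is in $\mathcal H_d(\beta,\cL)$ if, for every $i$, we have $\|\partial_i^kg\|_\infty\le\cL_i$ for $0\le k\le r_i$, and $\partial_i^{r_i}g$ is H\"older in $x_i$ with exponent $\beta_i-r_i$ and constant $\cL_i$.

We denote by $\Sigma(\beta,\cL,c_0)$ the set of models satisfying A1, A2 and $\mu\in\mathcal H_d(\beta,\cL)$. The set $\Sigma'(\beta,\cL,c_1)$ is defined in the same way with A3 in place of A2.
\end{definition}

By Lemma \ref{lem:A3}, each class $\Sigma'$ is contained in a class $\Sigma$. In this section we build an estimator $\hat\mu_{\beta,k}$ from $(X_t)_{t\le T/3}$. It depends on $\beta$ and on an integer $k\ge1$, both of which will later be chosen from the data. We assume $T\ge3$.

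\subsection{Projections}
For a time interval $I$, let $\nu_I(f):=|I|^{-1}\int_I(f1_A)(X_t)\,dt$. Write $x=(y,z)\in[0,1]^2\times[0,1]^{d-2}$, and set for $l\ge0$
\[
h_i(l):=2^{-\lceil l/\beta_i\rceil},\qquad\sigma_l^2:=2^{ls}/T,\qquad B_l:=2^{-l}/\sigma_l .
\]
Let $l_0\le l_1$ be the largest integers such that $B_{l_0}\ge\log T$ and $B_{l_1}\ge1$. With $r:=\lceil\beta_d\rceil$, we use three orthogonal projections of $L^2(A)$.
\begin{itemize}
\item $E_j$ averages in $y$ over the dyadic squares of generation $j$, that is, of side $2^{-j}$.
\item $\Pi_l$ acts on $z$. It projects on the functions that are polynomials of degree at most $r$ in each variable on each dyadic box with sides $h_3(l),\dots,h_d(l)$.
\item $P_\beta$ does the same in all $d$ variables, with sides $h_1(l_1),\dots,h_d(l_1)$.
\end{itemize}
The kernel of $\Pi_l$ or $P_\beta$ at a point is supported in the box containing that point. It is bounded by $(r+1)^{2d}$ divided by the volume of the box. In particular these operators can be applied to $\nu_I$. If $\mu\in\mathcal H_d(\beta,\cL)$, Taylor's formula in one variable at a time gives
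\begin{equation}\label{eq:bias}
\|\Pi_l\mu-\mu\|_\infty\le C2^{-l},\qquad\|P_\beta\mu-\mu\|_\infty\le C2^{-l_1}.
\end{equation}
Moreover $\mu$ is H\"older in $y$ with exponent $\beta_*:=\beta_1\wedge1$.

When $\beta_2=\beta_3$ we simply take $\hat\mu_{\beta,k}:=P_\beta\nu_{[0,T/3]}$. The rest of the section concerns the case $\beta_2<\beta_3$.

\subsection{An estimator on the dyadic tree}\label{S:tree}
Let $\cT$ be the set of dyadic subsquares $v$ of $[0,1]^2$ of generation $|v|\in\{0,\dots,n-1\}$. The parent of $v$ is $v^-$. Its children $v1,\dots,v4$ are numbered by position, in the same way for all $v$. Let $H:=\{t\in\R^4:\sum_it_i=0\}$, with the norm $|t|^2=\frac14\sum_it_i^2$.

If $g$ is a function or a signed measure, $g_v$ is its average on $v$ and $\theta_v(g):=(g_{vi}-g_v)_{1\le i\le4}\in H$. For $t\in H^{\cT}$ put
\[
(Dt)_v:=t_v-\tfrac12t_{v^-},\qquad\|t\|_\cT^2:=\sum_v4^{-|v|}|t_v|^2,
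\]
with $t_{v^-}=0$ at the root. Since $\|t-Dt\|_\cT\le\frac12\|t\|_\cT$, the map $D$ is invertible and $\|t\|_\cT\le2\|Dt\|_\cT$.

Let $\mathcal G_n$ be the space of functions of mean zero that are constant on the squares of generation $n$. The map $\theta$ is an isometry from $(\mathcal G_n,\|\cdot\|_2)$ onto $(H^\cT,\|\cdot\|_\cT)$. Consider the model
\begin{equation}\label{eq:treemodel}
Y_v=(D\theta(g))_v+\xi_v,\qquad v\in\cT,
\end{equation}
where $g\in\mathcal G_n$ and the $\xi_v$ are independent standard Gaussian vectors of $H$.

Fix an integer $m\ge1$ and let $\rho(t):=\sqrt{1+|t|^2}$. Put $M_v:=0$ on generation $n$, and define for $v\in\cT$
\begin{equation}\label{eq:recursion}
\begin{aligned}
c_v&:=\frac{4^{-m}}{40m}\sum_{u\in\cT:\ u\subset v,\ |u|=|v|+m}r_u,&M_v&:=\frac14\sum_{i=1}^4M_{vi}+c_v,\\
p_v&:=\Big(\frac14\sum_{j=1}^4M_{vj}-M_{vi}\Big)_{1\le i\le4},&r_v&:=\rho\big(Y_v-(Dp)_v\big)-\E\rho(\xi_v).
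\end{aligned}
\end{equation}
This is a recursion from fine to coarse generations. On generation $j$, the numbers $c_v$ and $M_v$ use only finer generations. One then knows $p$ on generations $j$ and $j-1$, and hence $r$ on generation $j$. In particular, $(Dp)_v$ depends only on the $Y_u$ with $|u|>|v|$.

Informally, $M_v$ is the room used up by oscillations inside $v$. The vector $p_v$ predicts $\theta_v(g)$ by assuming that $g_{vi}+M_{vi}$ is the same for the four children. We correct this prediction by thresholding. Let
\[
\hat e_v:=\begin{cases}Y_v-(Dp)_v&\text{if }|v|<m\text{ or }|Y_v-(Dp)_v|>4\sqrt m,\\0&\text{otherwise,}\end{cases}
\]
and let $\hat g_m(Y)$ be the element of $\mathcal G_n$ with coefficients $p+D^{-1}\hat e$.

\subsection{The estimator of the invariant density}
Set
\[
n:=\lceil k^{-2}\log_2T\rceil,\quad N:=\lceil T^{1/k}\rceil,\quad j_l:=\lceil l/\beta_3\rceil,\quad m_l:=\lceil\log_2(2\log T/B_l)\rceil .
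\]
Let $I_1,\dots,I_N\subset[0,T/3]$ be intervals of length $T/(6N)$, separated by gaps of the same length.

Fix $l_0<l\le l_1$ and $z\in[0,1]^{d-2}$. Let $f:=((\Pi_l-\Pi_{l-1})\mu)(\cdot,z)$. Let $f^I$ be the signed measure on $[0,1]^2$ obtained by putting $\nu_I$ in place of $\mu$; its mean is $f$. For $j\in\{j_l+in:0\le i<k^3\}$, take a square $Q$ of generation $j$ and identify it with the unit square. Put
\begin{equation}\label{eq:gZ}
g:=\frac{((E_{j+n}-E_j)f)|_Q}{k\sigma_l}\in\mathcal G_n,\qquad Z_i:=\frac{D\theta(f^{I_i}|_Q)}{k\sigma_l},\qquad\bar Z:=\frac1N\sum_{i=1}^NZ_i .
\end{equation}
Then $\E Z_i=D\theta(g)$. We regard $Z_i$ as a vector of $H^\cT$ with the unweighted norm $|t|^2=\sum_v|t_v|^2$.

To get close to \eqref{eq:treemodel}, we add the missing amount of noise. Let $\hat\Gamma$ be the Hilbert--Schmidt projection of $N^{-2}\sum_i(Z_i-\bar Z)^{\otimes2}$ on the convex set $\{\Gamma:0\preceq\Gamma\preceq I/2\}$. With $G$ an auxiliary standard Gaussian vector independent of $X$, put
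\begin{equation}\label{eq:Y}
Y:=\bar Z+(I-\hat\Gamma)^{1/2}G .
\end{equation}
Let $\hat g_Q$ be the projection of $\hat g_{m_l}(Y)$ on the ball of radius $B_l$ of $\mathcal G_n$, viewed as a function on $Q$. Define
\[
\hat f_l(\cdot,z):=E_{j_l}f^{[0,T/3]}+k\sigma_l\sum_{j,Q}\hat g_Q1_Q,\qquad
\tilde\mu:=E_{k^3n}\Pi_{l_0}\nu_{[0,T/3]}+\sum_{l=l_0+1}^{l_1}(\Pi_l-\Pi_{l-1})\hat f_l .
\]
Finally $\hat\mu_{\beta,k}:=P_\beta\,\E[\tilde\mu\mid X]$, so that the auxiliary noise is averaged out.

\section{Main results}\label{S:main}
\subsection{Convergence rates for invariant density estimation}
For $h\in(0,1]^d$ and for $f$ bounded and vanishing outside $A$, set
\[
V(h):=\frac{1+\log_+(h_3/h_2)}{h_3\cdots h_d},\qquad\|f\|_*:=\sup\{\mu(fu):\|u\|_{H^1(A)}\le1\}.
\]
Note that $\|f\|_*\le c_0\|f\|_A$. A box always has sides parallel to the axes.

\begin{proposition}\label{prop:var}
Suppose that A1 and A2 hold. Let $f$ be bounded and vanish outside $A$, and let $I$ have length $t$.
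\begin{itemize}
\item[(i)] We have $\Var(\nu_I(f))\le C\|f\|_*^2/t$.
\item[(ii)] If $|f|\le1_S/|S|$ for a box $S\subset A$ with sides $h$, then $\|f\|_*^2\le CV(h)$ and, for $2\le q<\infty$,
\[
\|\nu_I(f)-\mu(f)\|_{L^q}\le C_q\Big(\sqrt{V(h)/t}+V(h)/t+|\mu(f)|\Big).
\]
\end{itemize}
The constants depend only on $d$, $c_0$ and $q$.
\end{proposition}

For kernel estimators, variance bounds of the order $V(h)/T$ were obtained in \cite{Am,AG2} from heat kernel estimates. We need the bound (i) for oscillating test functions. The next result is the source of the improvement in the rate.

\begin{proposition}\label{prop:tree}
In the model \eqref{eq:treemodel}, for all $n,m\ge1$ and $g\in\mathcal G_n$,
\[
\E\|\hat g_m(Y)-g\|_2^2\le Cm^{3/2}\big(1+\|g\|_\infty+n2^{-m}\big),
\]
where $C$ is a numerical constant.
\end{proposition}

If $\|g\|_\infty\le B$ with $1\le B\le n$, a suitable $m$ gives the bound $CB\log^{3/2}(2n/B)$. For comparison, linear estimators are known to be minimax over a cube up to the logarithm of the number of constraints \cite{JN}, and here that logarithm is of order $n$.

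\begin{proposition}\label{prop:rate}
Fix $\cL$, $c_0$ and a compact set $\mathcal B\subset(0,\infty)^d$. There exist $k$, $C$ and $T_0$ such that, for $\beta\in\mathcal B$ and $T\ge T_0$,
\[
\sup_{\Sigma(\beta,\cL,c_0)}\E\|\hat\mu_{\beta,k}-\mu\|_A^2\le
\begin{cases}
CT^{-\frac2{2+s}}&\text{if }\beta_2=\beta_3,\\
C\,T^{-1/2}\sum_{l=l_0}^{l_1}(1+l-l_0)^{3/2}\,2^{l(s/2-1)}&\text{if }\beta_2<\beta_3.
\end{cases}
\]
\end{proposition}

The sum is dominated by its first terms if $s<2$ and by its last terms if $s>2$. This explains the change of regime in \eqref{eq:rate}.

\subsection{Adaptive procedure}
Let $\ell:=\lceil\log T\rceil$ and
\[
\mathcal H_T:=\{1/\ell,2/\ell,\dots,\ell^2/\ell\}^d\times\{1,\dots,\ell\}.
\]
For $\tau=(\beta,k)\in\mathcal H_T$, the estimator $\hat\mu_\tau$ is built after relabelling the coordinates so that $\beta$ is nondecreasing. We select $\tau$ on the last third of the path, by the classical least-squares hold-out criterion:
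\[
\hat\tau\in\arg\min_{\tau\in\mathcal H_T}\Big\{\|\hat\mu_\tau\|_A^2-2\nu_{[2T/3,T]}(\hat\mu_\tau)\Big\},\qquad\hat\mu:=\hat\mu_{\hat\tau}.
\]
The estimator $\hat\mu$ depends on nothing but the observed path.

\begin{theorem}\label{th:oracle}
Suppose that A1 and A2 hold. For every $\delta>0$ there is $C=C(d,c_0,\delta)$ such that
\[
\big(\E\|\hat\mu-\mu\|_A^2\big)^{1/2}\le\min_{\tau\in\mathcal H_T}\big(\E\|\hat\mu_\tau-\mu\|_A^2\big)^{1/2}+CT^{-1/2+\delta}.
\]
\end{theorem}

\begin{theorem}\label{th:adaptive}
For all $\beta,\cL\in(0,\infty)^d$ and $c_0\ge1$ there is $C$ such that, for $T$ large,
\[
\sup_{\Sigma(\beta,\cL,c_0)}\E\|\hat\mu-\mu\|_A^2\le
\begin{cases}
C\varphi_T(\beta)&\text{if }\beta_2=\beta_3\text{ or }s<2,\\
C\varphi_T(\beta)(\log\log T)^{5/2}&\text{otherwise.}
\end{cases}
\]
The same holds over every class $\Sigma'(\beta,\cL,c_1)$.
\end{theorem}

\subsection{Lower bound}
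The lower bound holds even when only the drift is unknown.

\begin{theorem}\label{th:lower}
Fix $\beta,\cL\in(0,\infty)^d$ and constant matrices $a$, $\gamma$ with $a$ invertible. Fix a L\'evy measure $F$ such that $\int|\zeta|^2e^{\epsilon|\zeta|}F(d\zeta)<\infty$ for some $\epsilon>0$. If $c_0$ is large enough, there is $c>0$ such that, for $T$ large,
\[
\inf_{\check\mu}\ \sup\ \E\|\check\mu-\mu\|_A^2\ge c\,\varphi_T(\beta).
\]
The infimum is over all estimators based on $X^T$, and the supremum is over the models of $\Sigma(\beta,\cL,c_0)$ with these $a$, $\gamma$, $F$.

If moreover $\beta_3>2$ and $\int_{|\zeta|\le1}|\zeta|^{2-\vartheta}F(d\zeta)<\infty$ for some $\vartheta>0$, the same holds over $\Sigma'(\beta,\cL,c_1)$ for $c_1$ large enough.
\end{theorem}

Thus $\varphi_T(\beta)$ is the minimax rate, and is attained adaptively, as soon as $\beta_2=\beta_3$ or $\bar\beta_3>(d-2)/2$. This covers, for instance, every $\beta$ with $\beta_3>2$ in dimension $d\le6$. In the remaining case the powers of $T$ and of $\log T$ are determined.

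\section{Proof of the convergence rates}\label{S:proofrates}
\subsection{Proof of Proposition \ref{prop:var}}
We use two lemmas. The first is a version for \eqref{eq:model} of Wu's bound on Feynman--Kac semigroups \cite{Wu}. Its use for Bernstein-type inequalities is in the spirit of \cite{GGW}.

\begin{lemma}\label{lem:FK}
Suppose that A1 holds. Let $f,g$ be bounded and Lipschitz, and put $g_t(x):=\E_x[g(X_t)\exp\int_0^tf(X_u)du]$. Then $g_t$ is bounded and Lipschitz. The function $t\mapsto\mu(g_t^2)$ is continuous, and its upper right derivative is at most $2\mu(fg_t^2)-\mu(|a^T\nabla g_t|^2)$.
\end{lemma}

\begin{lemma}\label{lem:box}
For every box $S\subset A$ with sides $h$ and every $u\in H^1(A)$, we have $|S|^{-1}\int_Su^2\le C_dV(h)\|u\|_{H^1(A)}^2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Put $[f]:=\sup\{\int_A|f|u^2:\|u\|_{H^1(A)}\le1\}$. Assume first that $f$ is Lipschitz on $\R^d$ and that $\mu(f)=0$.

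Let $g$ be bounded and Lipschitz, with Lebesgue average $\bar g$ on $A$. Set $u=g-\bar g$ and $\Lambda=\|\nabla g\|_A$. Poincar\'e's inequality on $A$ gives $\|u\|_{H^1(A)}\le C\Lambda$. By A2, $\bar g^2\le c_0\mu(g^2)$ and $\mu(|a^T\nabla g|^2)\ge c_0^{-2}\Lambda^2$. Since $\mu(fg^2)=2\bar g\mu(fu)+\mu(fu^2)$, we get
\[
2\lambda\mu(fg^2)-\mu(|a^T\nabla g|^2)\le C|\lambda\bar g|\,\|f\|_*\Lambda+C|\lambda|[f]\Lambda^2-c_0^{-2}\Lambda^2\le C\lambda^2\|f\|_*^2\,\mu(g^2)
\]
whenever $|\lambda|[f]\le c$, for a small constant $c$. Apply Lemma \ref{lem:FK} to $\lambda f$ with initial function $1$, and then Gronwall's lemma. This yields
\[
\E e^{\lambda t\nu_I(f)}\le e^{Ct\lambda^2\|f\|_*^2}\qquad\text{for }|\lambda|[f]\le c.
\]
Letting $\lambda\to0$, and then taking $|\lambda|^{-1}=\sqrt t\|f\|_*+[f]/c$, we obtain
\begin{equation}\label{eq:centred}
\E\,\nu_I(f)^2\le C\|f\|_*^2/t,\qquad\|\nu_I(f)\|_{L^q}\le C_q\big(\|f\|_*/\sqrt t+[f]/t\big).
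\end{equation}

Now fix a Lipschitz function $0\le\chi\le1$ supported in $A$ with $\int\chi\ge1/2$. For a general $f$ put $f_0=f-\mu(f)\chi/\mu(\chi)$. By Sobolev's inequality, $\|\cdot\|_*$ and $[\cdot]$ are dominated by the $L^d$ norm. Hence \eqref{eq:centred} holds for $f_0$, by approximating $f$ boundedly and almost everywhere with Lipschitz functions supported in $A$.

Taking $u=1$ shows that $|\mu(f)|\le\|f\|_*$ and $|\mu(f)|\le c_0[f]$. Therefore $\|f_0\|_*\le C\|f\|_*$ and $[f_0]\le C[f]$. We have
\[
\nu_I(f)-\mu(f)=\nu_I(f_0)+\mu(f)\,\frac{\nu_I(\chi)-\mu(\chi)}{\mu(\chi)} .
\]
The last fraction is bounded, and its variance is at most $Ct^{-1}\int_0^\infty\alpha_X\le C/t$. This proves (i). In the setting of (ii), Lemma \ref{lem:box} gives $[f]\le CV(h)$, and the Cauchy--Schwarz inequality gives $\|f\|_*^2\le c_0^2\|f\|_1[f]\le CV(h)$. This proves (ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:tree}}
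\begin{proof}
Put $e:=\theta(g)-p$ and $e':=De$, so that $Y_v-(Dp)_v=e'_v+\xi_v$. Define on $H$
\[
\omega(t):=|t|\wedge|t|^2,\qquad\bar\rho(t):=\E\rho(t+\xi)-\E\rho(\xi),
\]
with $\xi$ standard Gaussian. The function $\bar\rho$ is even, convex and $1$-Lipschitz, and it vanishes at $0$. Its Hessian is positive definite and at most $I$. Hence $c\,\omega\le\bar\rho\le\omega$ for a numerical constant $c>0$.

Write $r_v=\bar\rho(e'_v)+\eta_v$. Given the generations finer than $j$, the vectors $e'_v$ with $|v|=j$ are fixed. The corresponding $\eta_v$ are then independent, centred and $1$-Lipschitz functions of the $\xi_v$, so their conditional Laplace transforms are at most $e^{\lambda^2/2}$. Let $\bar\eta_v$ be $4^{-m}$ times the sum of the $\eta_u$ over the nodes $u$ occurring in the definition of $c_v$.

Along a fixed branch of the tree, successive conditioning gives $\E\exp(\lambda\sum_v\bar\eta_v)\le\exp(\lambda^2n4^{-m}/2)$. There are at most $4^n$ branches, so
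\begin{equation}\label{eq:Xi}
\Xi:=\max_{\text{branches}}\ \sum_{v\text{ in the branch}}\bar\eta_v\qquad\text{satisfies}\qquad\E\,\Xi\le2n2^{-m}.
\end{equation}

\emph{Step 1: a pathwise bound on $M$ at the root $o$.} Fix the realisation of the noise. Consider a random walk down the tree which starts at $o$ and moves from $v$ to $vi$ with probability
\[
\frac14\Big(1+\frac1{4m}\,\frac{e_{v,i}}{1\vee|e_v|}\Big).
\]
These numbers sum to one. They are at least $\frac14(1-\frac1{2m})$, because $|e_{v,i}|\le2|e_v|$. Let $\pi(v)$ be the probability that the walk visits $v$. As $(1-\frac1{2m})^m\ge\frac12$,
\begin{equation}\label{eq:pi}
4^{-m}\pi(v)\le2\pi(u)\qquad\text{if }u\subset v\text{ and }|u|=|v|+m.
\end{equation}

Put $\Phi_v:=g_v+M_v$. By \eqref{eq:recursion}, $\Phi_{vi}-\Phi_v=e_{v,i}-c_v$. The mean increment of $\Phi$ when the walk leaves $v$ is therefore $\omega(e_v)/(4m)-c_v$. At the root $\Phi_o=M_o$, and on generation $n$ we have $\Phi=g\le\|g\|_\infty$. Consequently
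\begin{equation}\label{eq:walk}
M_o+\frac1{4m}\sum_{v\in\cT}\pi(v)\omega(e_v)-\sum_{v\in\cT}\pi(v)c_v\le\|g\|_\infty .
\end{equation}
Next, $\omega(e'_u)\le\frac94(\omega(e_u)+\omega(e_{u^-}))$ and $\sum_i\pi(vi)=\pi(v)$. Together with \eqref{eq:pi} and $\bar\rho\le\omega$, this gives
\[
40m\sum_v\pi(v)c_v\le2\sum_u\pi(u)\omega(e'_u)+\sum_v\pi(v)\bar\eta_v\le9\sum_u\pi(u)\omega(e_u)+\Xi .
\]
Inserting this in \eqref{eq:walk}, we find $40m\,M_o\le40m\|g\|_\infty+\Xi$.

\emph{Step 2: the prediction errors are small on average.} Unfolding the recursion gives
\[
40m\,M_o=40m\sum_v4^{-|v|}c_v=\sum_{|u|\ge m}4^{-|u|}r_u .
\]
We take expectations and use $\E r_u=\E\bar\rho(e'_u)\ge c\,\E\omega(e'_u)$, Step 1 and \eqref{eq:Xi}. The result is
\begin{equation}\label{eq:sparse}
\sum_{|u|\ge m}4^{-|u|}\,\E\omega(e'_u)\le C\big(m\|g\|_\infty+n2^{-m}\big).
\end{equation}

\emph{Step 3: thresholding.} If $|v|<m$, then $\E|\hat e_v-e'_v|^2=3$. Let $|v|\ge m$. If $|\xi_v|\le2\sqrt m$, then $|\hat e_v-e'_v|\le|e'_v|\wedge6\sqrt m$, whether or not the threshold is exceeded. Otherwise $|\hat e_v-e'_v|\le3|\xi_v|$. Since $\E|\xi_v|^21_{\{|\xi_v|^2>4m\}}\le Ce^{-m}$,
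\[
\E|\hat e_v-e'_v|^2\le6\sqrt m\,\E\omega(e'_v)+C2^{-m}.
\]
Finally $\|\hat g_m(Y)-g\|_2=\|D^{-1}(\hat e-e')\|_\cT\le2\|\hat e-e'\|_\cT$, and \eqref{eq:sparse} concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rate}}
Two more lemmas are needed. The first is a dyadic $L^2$ form of Dorronsoro's inequality \cite{Dor}, and it is the reason for introducing $D$.

\begin{lemma}\label{lem:Dor}
For $\phi\in H^1([0,1]^2)$ we have $\sum_{v\in\cT}|(D\theta(\phi))_v|^2\le C\|\nabla\phi\|_2^2$, with $C$ independent of $n$.
\end{lemma}

\begin{lemma}\label{lem:gauss}
Let $Z_1,\dots,Z_N$ be identically distributed vectors in a Euclidean space. Suppose that, for each $i$, the strong mixing coefficient between $(Z_1,\dots,Z_{i-1})$ and $Z_i$ is at most $\alpha\le1/N$. Suppose also that $\chi_i:=(Z_i-\E Z_1)/\sqrt N$ has covariance $\Gamma\preceq I/2$, and that $\|\chi_i\|_{L^8}\le K$ with $K\ge1$. Then the vector $Y$ of \eqref{eq:Y} satisfies
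\[
\TV\big(\mathrm{Law}(Y),\mathcal N(\E Z_1,I)\big)\le CK^3\big(N^{-1/2}+(N\alpha)^{1/4}\big),
\]
with $C$ a numerical constant.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
Note that $2^{-l_1}\asymp T^{-1/(2+s)}$ and $\sigma_{l_1}\le T^{-1/(2+s)}$. If $\beta_2=\beta_3$, then $V(h(l_1))\le C2^{l_1s}$, and the claim follows from \eqref{eq:bias} and Proposition \ref{prop:var}.

Let now $\beta_2<\beta_3$, and fix $l$, $z$, $j$, $Q$ as in \eqref{eq:gZ}. Let $K_z$ be the kernel of $\Pi_l-\Pi_{l-1}$ at $z$. It is supported in a box with sides $h_i(l-1)$, $i\ge3$, and it satisfies $\|K_z\|_\infty\le C2^{ls}$ and $\|K_z\|_1\le C$. By \eqref{eq:bias}, $\|f\|_\infty\le C2^{-l}$. Thus $\|g\|_\infty\le B_l$ if $k$ is large.

\emph{Step 1: the covariance.} In this step the constants do not depend on $k$. Let $t$ be a unit vector of $H^\cT$, and define $\psi$ by $\langle t,D\theta(\phi|_Q)\rangle=\int\psi\phi\,dy$. Then $k\sigma_l\langle t,Z_i\rangle=\nu_{I_i}(\psi\otimes K_z)$.

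Let $\|u\|_{H^1(A)}\le1$ and let $y_Q$ be the centre of $Q$. We have $\mu((\psi\otimes K_z)u)=\langle t,D\theta((U+U')|_Q)\rangle$, where
\begin{align*}
U(y)&=\int K_z(z')\mu(y_Q,z')u(y,z')\,dz',\\
U'(y)&=\int K_z(z')\big(\mu(y,z')-\mu(y_Q,z')\big)u(y,z')\,dz'.
\end{align*}
The Dirichlet integral is scale invariant in the plane, so Lemma \ref{lem:Dor} gives
\[
|D\theta(U|_Q)|^2\le C\int_Q|\nabla U|^2\le C\|K_z\|_2^2\le C2^{ls}.
\]
For $U'$ we use the H\"older continuity of $\mu$ in $y$, the Cauchy--Schwarz inequality and Lemma \ref{lem:box}:
\[
|D\theta(U'|_Q)|^2\le\frac{C4^n}{|Q|}\int_QU'^2\le\frac{C4^{n-j\beta_*}}{|Q|}\int_Q\int|K_z|u^2\le C4^{n-j\beta_*}(1+j)2^{ls}.
\]
For $T$ large we have $j\ge l_0/\beta_3\ge c\log T$. Hence $n\le1+j\beta_*/2$ if $k$ is large, and the last bound is at most $C2^{ls}$.

We have shown that $\|\psi\otimes K_z\|_*^2\le C2^{ls}$. By Proposition \ref{prop:var}(i), $N^{-1}\Var\langle t,Z_i\rangle\le C/k^2$. We now fix $k\ge12\vee(2+s)$ large enough for all the above conditions and for $C/k^2\le1/2$. This can be done uniformly in $\beta\in\mathcal B$.

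\emph{Step 2: Gaussian approximation.} Each coordinate of $k\sigma_lZ_i$ has the form $\nu_{I_i}(\phi)$, with $|\mu(\phi)|\le C2^{-l}$ and $|\phi|\le C1_S/|S|$. Here the sides $h$ of the box $S$ satisfy $V(h)\le C2^{ls}\log T$. By Proposition \ref{prop:var}(ii), each coordinate of $\chi_i$ has $L^8$ norm at most
\[
C\big(\sqrt{\log T}+\sqrt N\sigma_l\log T+B_l/\sqrt N\big)\le C\log T,
\]
because $N\sigma_l^2\le2$ and $B_l<\log T$. The dimension is less than $4^n$. So Lemma \ref{lem:gauss} applies with $K=C2^n\log T$ and $\alpha=CN/T$. The law of $Y$ is therefore within total variation distance
\[
CT^{3/k^2-1/(2k)}(\log T)^3\le C/\log T
\]
of the law \eqref{eq:treemodel}.

\emph{Step 3: the risk at level $l$.} We have $1\le B_l<\log T$ and $n2^{-m_l}\le CB_l$. Both $g$ and $\hat g_Q$ lie in the ball of radius $B_l$. Step 2 and Proposition \ref{prop:tree} give
\[
\frac1{|Q|}\,\E\int_Q(\hat g_Q-g)^2\le Cm_l^{3/2}B_l+CB_l^2/\log T\le Cm_l^{3/2}B_l .
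\]
Since $2^{-j_l}=h_3(l)$, Proposition \ref{prop:var} shows that $E_{j_l}f^{[0,T/3]}$ has pointwise variance at most $C\sigma_l^2$. The generations beyond $k^3n\ge k\log_2T$ contribute at most $CT^{-2k\beta_*}$ to the squared error. This is at most $C/T$, since we may assume $k\beta_*\ge1$. The number of values of $j$ is the constant $k^3$. Integrating in $z$, we get
\[
\E\|\hat f_l-(\Pi_l-\Pi_{l-1})\mu\|_A^2\le Cm_l^{3/2}B_l\sigma_l^2 .
\]

\emph{Step 4: conclusion.} By Proposition \ref{prop:var}, the first term of $\tilde\mu$ estimates $\Pi_{l_0}\mu$ with risk at most $C\sigma_{l_0}^2\log T\le CB_{l_0}\sigma_{l_0}^2$. The errors at different levels are orthogonal. The squared biases of $\Pi_{l_1}$ and $P_\beta$ are at most $C4^{-l_1}\le CB_{l_1}\sigma_{l_1}^2$. By Jensen's inequality, averaging over $G$ does not increase the risk. It remains to note that $m_l\le C(1+l-l_0)$ and $B_l\sigma_l^2=T^{-1/2}2^{l(s/2-1)}$.
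\end{proof}

\section{Proof of the adaptive procedure}\label{S:proofadapt}
\subsection{Proof of Theorem \ref{th:oracle}}
\begin{proof}
Write $\nu'=\nu_{[2T/3,T]}$, and regard all functions as vanishing outside $A$. With $0/0=0$, put
\[
d_\tau:=\|\hat\mu_\tau-\mu\|_A,\qquad\Delta_\tau:=|(\nu'-\mu)(\hat\mu_\tau-\mu1_A)|/d_\tau,\qquad\Delta:=\max_\tau\Delta_\tau .
\]
Up to a term independent of $\tau$, the criterion equals $d_\tau^2-2(\nu'-\mu)(\hat\mu_\tau-\mu1_A)$. Hence $d_{\hat\tau}^2\le d_\tau^2+2\Delta(d_{\hat\tau}+d_\tau)$, which implies $d_{\hat\tau}\le d_\tau+2\Delta$ for every $\tau$. As $|\mathcal H_T|=\ell^{2d+1}$, it suffices to show that $\E\Delta_\tau^2\le CT^{-1+\delta}$ uniformly in $\tau=(\beta,k)$.

The estimator $\hat\mu_\tau$ lies in the range of $P_\beta$. Let $\phi$ and $\phi'$ be the functions $\hat\mu_\tau-P_\beta\mu$ and $P_\beta\mu-\mu1_A$, normalised in $L^2(A)$. Put $\xi:=P_\beta(\nu'-\mu)$. By Pythagoras' theorem,
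\[
\Delta_\tau\le|\langle\phi,\xi\rangle|+|(\nu'-\mu)(\phi')|.
\]
The function $\phi'$ is deterministic, so the last term has second moment at most $C/T$ by Proposition \ref{prop:var}(i). For the same reason, $\E\langle\phi_0,\xi\rangle^2\le C/T$ for every deterministic $\phi_0$ in the unit ball of the range of $P_\beta$.

The function $\phi$ depends only on $(X_t)_{t\le T/3}$. Applying \eqref{eq:cov} to $\phi\otimes\phi$ and $\xi\otimes\xi$ gives
\[
\E\langle\phi,\xi\rangle^2\le C/T+C_qT^{-1+2/q}\big(\E\|\xi\|_A^{2q}\big)^{1/q}.
\]
On $\mathcal H_T$ we have $r\le\ell$ and $2^{l_1s}\le T$, so that $V(h(l_1))\le CT\ell^2$. By Proposition \ref{prop:var}(ii), $\|\xi(x)\|_{L^{2q}}\le C_q\ell^{2d+2}$ for every $x\in A$. Taking $q$ large ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:adaptive}}
\begin{proof}
Put $\beta_i':=\lfloor\ell\beta_i\rfloor/\ell$, and let $s'$ be the corresponding value of $s$. For $T$ large, $\beta'$ stays in a compact subset of $(0,\infty)^d$, and $\mathcal H_d(\beta,\cL)\subset\mathcal H_d(\beta',2\cL)$. Let $k$ be given by Proposition \ref{prop:rate}. Then $(\beta',k)\in\mathcal H_T$ for $T$ large.

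We have $0\le s'-s\le C/\log T$, and for $T$ large $\beta'$ falls in the same case of \eqref{eq:rate} as $\beta$. Hence $\varphi_T(\beta')\le C\varphi_T(\beta)$. If $\beta_2=\beta_3$, Proposition \ref{prop:rate} bounds the risk of $\hat\mu_{\beta',k}$ by $C\varphi_T(\beta)$. Otherwise we evaluate the sum in that proposition at $\beta'$, using
\[
2^{-l_0}\asymp\big((\log T)^2/T\big)^{1/(2+s')},\qquad2^{-l_1}\asymp T^{-1/(2+s')}.
\]
If $s<2$, then $s'$ stays away from $2$. The bound is then at most
\[
CT^{-1/2}2^{l_0(s'/2-1)}\le CT^{-\frac2{2+s'}}(\log T)^{\frac{2-s'}{2+s'}}.
\]
If $s\ge2$, then $T^{-1/2}2^{l(s'/2-1)}\le CT^{-2/(2+s')}$ for $l\le l_1$, and $l_1-l_0\le C\log\log T$. The bound is then at most $CT^{-2/(2+s')}(\log\log T)^{5/2}$.

We conclude by Theorem \ref{th:oracle} with $\delta$ small, since $2/(2+s)<1$. The statement for $\Sigma'$ follows from Lemma \ref{lem:A3}.
\end{proof}

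\section{Proof of the lower bound}\label{S:prooflower}
As in \cite{Am}, we prescribe the invariant density and solve for the drift. Writing the jump part of the generator in divergence form removes the restrictions on the size and the activity of the jumps.

\begin{proof}[Proof of Theorem \ref{th:lower}]
\emph{Step 1: the models.} Let $R$ be the measure with values in the nonnegative matrices defined by
\[
\int\phi\,dR=\tfrac12\phi(0)aa^T+\int\!\!\int_0^1(1-t)\phi(t\gamma\zeta)\,(\gamma\zeta)(\gamma\zeta)^T\,dt\,F(d\zeta).
\]
Its trace $|R|$ integrates $e^{2\kappa|x|}$ for small $\kappa>0$. By Taylor's formula,
\[
\cA u(x)=\langle b(x),\nabla u(x)\rangle+\int\operatorname{tr}\big(\nabla^2u(x+x')R(dx')\big).
\]
Let $U(x)=\sqrt{1+|x|^2}$, and let $\mu_0$ be the probability density proportional to $e^{-U(\kappa x)}$. For $\kappa$ small, $\mu_0\in\mathcal H_d(\beta,\cL/2)$. For $w\in C^4$ supported in $A$, with $\int w=0$ and $|w|\le\mu_0/2$, set
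\[
\mu_w:=\mu_0+w,\qquad b_w:=(R*\nabla\mu_w)/\mu_w .
\]
Since $\mu_0(x-x')\le e^{\kappa|x'|}\mu_0(x)$, the drift $b_w$ belongs to $C_b^3$. An integration by parts gives $\mu_w(\cA u)=0$ for all $u\in C_b^2$. For $\phi\in C_c^\infty$ we have $P_t\phi\in C_b^2$ and $\partial_tP_t\phi=\cA P_t\phi$. Hence $\mu_w$ is invariant, and A1 holds.

The density $\mu_0$ is log-concave, so it satisfies a Poincar\'e inequality \cite{Bob}. As $\frac12\le\mu_w/\mu_0\le\frac32$, so does $\mu_w$, with a constant independent of $w$. Lemma \ref{lem:FK} with $f=0$ then gives $\Var_{\mu_w}(P_tg)\le e^{-2ct}\Var_{\mu_w}(g)$. By the Markov property, $\alpha_X(t)\le e^{-ct}$. Thus A2 holds with $c_0$ independent of $w$.

We next check A3 when $w$ is bounded in $C^2$. We have
\[
\big|\nabla U(\kappa x-\kappa x')e^{U(\kappa x)-U(\kappa x-\kappa x')}-\nabla U(\kappa x)\big|\le2\kappa|x'|e^{\kappa|x'|}.
\]
Therefore $b_0(x)=-\kappa R(\R^d)\nabla U(\kappa x)+O(\kappa^2)$, uniformly in $x$. Since $R(\R^d)\succeq aa^T/2$, for $\kappa$ small we get $\langle x,b_0(x)\rangle\le-c\kappa|x|$ when $|x|\ge1/\kappa$. We now fix $\kappa$. Outside $A$,
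\[
|b_w-b_0|=|R*\nabla w|/\mu_0\le C\|\nabla w\|_\infty e^{-\kappa|x|}.
\]
Moreover $b_w$ is bounded in $C^1$ when $w$ is bounded in $C^2$. For such $w$, and under the additional condition on $F$, A3 holds with $c_1$ independent of $w$.

\emph{Step 2: divergences.} Let $\mathbb P_w$ be the stationary law of $X^T$ with drift $b_w$, and put $\Delta=w-w'$. By Girsanov's theorem,
\[
\KL(\mathbb P_w,\mathbb P_{w'})\le\KL(\mu_w,\mu_{w'})+\frac T2\int|a^{-1}(b_w-b_{w'})|^2\mu_w .
\]
We have $(b_w-b_{w'})\mu_w=R*\nabla\Delta-b_{w'}\Delta$. Also $|b_{w'}|\le C(1+\|\nabla w'\|_\infty)$ on $A$, and $1/\mu_w\le Ce^{\kappa|x|}$. Minkowski's inequality for the convolution gives
\begin{equation}\label{eq:KL}
\KL(\mathbb P_w,\mathbb P_{w'})\le CT\Big(\|\nabla\Delta\|_2^2+(1+\|\nabla w'\|_\infty)^2\|\Delta\|_2^2\Big).
\end{equation}

\emph{Step 3: the hypotheses.} Let $n=\lfloor\delta\log_2T\rfloor$ in the second case of \eqref{eq:rate}, and $n=1$ in the other two. Put
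\[
\varepsilon:=(n^2/T)^{1/(2+s)},\qquad h_i:=\varepsilon^{1/\beta_i}\ \ (i\ge3),\qquad j_1:=\lceil\log_2(1/h_3)\rceil .
\]
For $\delta>0$ small enough and $T$ large, in all three cases,
\begin{equation}\label{eq:freq}
\varepsilon2^n\le C,\qquad\varepsilon2^{(j_1+n)\beta_2}\le C,\qquad\text{and}\quad\varepsilon4^{j_1+n}\le C\ \text{ if }\beta_3>2 .
\end{equation}
Let $\psi$ be a compactly supported orthonormal wavelet of class $C^{4+\lceil\beta_d\rceil}$ \cite{Dau}. For $j_1\le j<j_1+n$ and $q\in\mathbb Z^d$, set
\[
\psi_{jq}(x):=\psi(2^jx_1-q_1)\,\psi(2^jx_2-q_2)\prod_{i\ge3}\psi(x_i/h_i-q_i).
\]
We keep only the functions supported in $A$. They are orthogonal and have integral zero. For each $j$, their supports have bounded overlap and $\sum_q\|\psi_{jq}\|_2^2\ge c$. For signs $\varsigma_{jq}=\pm1$ and a small constant $\eta>0$, let
\[
w_\varsigma:=\frac{\eta\varepsilon}n\sum_{j,q}\varsigma_{jq}\psi_{jq}.
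\]
Then $\|\partial_i^kw_\varsigma\|_\infty\le C\eta\varepsilon\lambda_i^k$ for $k\le\lceil\beta_d\rceil$, where $\lambda_1=\lambda_2=2^{j_1+n}$ and $\lambda_i=1/h_i$ for $i\ge3$. By \eqref{eq:freq}, $\varepsilon\lambda_i^{\beta_i}\le C$ for every $i$. So for $\eta$ small we have $w_\varsigma\in\mathcal H_d(\beta,\cL/2)$ and $|w_\varsigma|\le\mu_0/2$, and the models belong to $\Sigma(\beta,\cL,c_0)$. If $\beta_3>2$, then $\|w_\varsigma\|_{C^2}\le C\varepsilon4^{j_1+n}\le C$. Under the additional condition on $F$, the models then belong to $\Sigma'(\beta,\cL,c_1)$.

\emph{Step 4: conclusion.} Suppose that two sign vectors differ only at $(j,q)$. Then
\[
\|\Delta\|_2^2\le C\eta^2(\varepsilon/n)^24^{-j}\varepsilon^s,\qquad\|\nabla\Delta\|_2^2\le C\eta^2(\varepsilon/n)^2\varepsilon^s .
\]
Also $\|\nabla w_\varsigma\|_\infty\le C\varepsilon2^{j_1+n}\le C2^j$. By \eqref{eq:KL}, the divergence between the two laws is at most $C\eta^2T\varepsilon^{2+s}/n^2=C\eta^2$.

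By Assouad's lemma \cite[Theorem 2.12]{Tsy}, this bound implies that every estimator of the signs errs with probability at least $c>0$ at each coordinate, on average over $\varsigma$. By orthogonality, the minimax risk is at least
\[
c\,(\eta\varepsilon/n)^2\sum_{j,q}\|\psi_{jq}\|_2^2\ge c\,\varepsilon^2/n=c\,T^{-\frac2{2+s}}n^{\frac{2-s}{2+s}}\ge c\,\varphi_T(\beta).\qedhere
\]
\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{lem:A3}}
\begin{proof}
All constants depend only on $d$ and $c_1$. Let $U(x)=\sqrt{1+|x|^2}$.

\emph{Step 1: first moment.} By A3, $\cA|x|^2\le C-2|x|/c_1$. Hence $t^{-1}\int_0^t\E_x|X_u|\,du\le C+c_1|x|^2/t$. By invariance, for every $R>0$,
\[
\mu(|\cdot|\wedge R)\le\int\big((C+c_1|x|^2/t)\wedge R\big)\mu(x)\,dx .
\]
Letting $t\to\infty$ and then $R\to\infty$ gives $\mu(U)\le C$.

\emph{Step 2: overlap of the transition laws.} We use a coupling by change of measure, as in \cite{Wang}. Let $X$ start from $x$. Let $X'$ start from $x'$ and solve \eqref{eq:model} on $[0,1)$ with the same noise and the additional drift $(X_t-X'_t)/(1-t)$. By It\^o's formula,
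\[
\frac d{dt}\E|X_t-X'_t|^2\le\Big(C-\frac2{1-t}\Big)\E|X_t-X'_t|^2,
\]
so $\E|X_t-X_t'|^2\le C|x-x'|^2(1-t)^2$. Girsanov's theorem and ellipticity give
\[
\KL\big(\mathrm{Law}(X'_t),P_t(x',\cdot)\big)\le C\int_0^t\frac{\E|X_u-X'_u|^2}{(1-u)^2}\,du\le C|x-x'|^2 .
\]
As $t\to1$, $X'_t\to X_1$ in probability. By lower semicontinuity, the same bound holds for $\KL(P_1(x,\cdot),P_1(x',\cdot))$. The inequality $1-\TV\ge\frac12e^{-\KL}$ \cite[Lemma 2.6]{Tsy} then yields
\begin{equation}\label{eq:overlap}
\TV\big(P_t(x,\cdot),P_t(x',\cdot)\big)\le1-\tfrac12e^{-C|x-x'|^2}\qquad\text{for }t\ge1 .
\end{equation}

\emph{Step 3: mixing.} This is a coupling argument of Harris type. We have
\[
0\le U(x+x')-U(x)-\langle x',\nabla U(x)\rangle\le|x'|^2/(2U(x)).
\]
Hence $\cA U$ is bounded, and $\cA U\le-c$ on $\{U>R\}$ for some $R$. The martingale part $\mathcal M$ of $U(X_t)$ satisfies $\E\mathcal M_t^2\le Ct$. Splitting at the last visit to $\{U\le R\}$ before $t$, if there is one, gives
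\[
U(X_t)\le\max(U(X_0)-ct,R)+2\sup_{u\le t}|\mathcal M_u|.
\]
So $P_tU\le\max(U-ct,R)+C\sqrt t$. Fix $t_0\ge1$ with $ct_0\ge R+2C\sqrt{t_0}+1$.

Run two copies of the chain with kernel $P_{t_0}$, maximally coupled at each step. Put $\Psi(x,x'):=(U(x)+U(x')+C_1)1_{x\ne x'}$. We claim that, from $x\neq x'$, the mean of $\Psi$ decreases by at least $1$ in one step. If $U(x)\vee U(x')\ge ct_0+R$, this follows from the choice of $t_0$. Otherwise \eqref{eq:overlap} shows that the copies meet with probability at least some $\delta>0$. The new mean is then at most $2R+2C\sqrt{t_0}+(1-\delta)C_1$, which is at most $C_1-1$ for $C_1$ large.

Therefore $\sum_{i\ge0}\TV(P_{it_0}(x,\cdot),P_{it_0}(x',\cdot))\le\Psi(x,x')$. Integrating against $\mu\otimes\mu$ gives $\sum_i\alpha_X(it_0)\le2\mu(U)+C_1$. As $\alpha_X$ is nonincreasing, $\int_0^\infty\alpha_X\le C$.

\emph{Step 4: lower bound on $\mu$.} Fix a point of $A$. After an affine change of variables, this point is $0$ and $aa^T(0)=I$. For $0<r\le1$ put
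\[
\varrho(x):=\sqrt{r^2+|x|^2},\qquad\vartheta:=1/c_1,\qquad\Theta(t):=1+t^{\vartheta-1}.
\]
We have
\[
0\le\varrho(x+x')-\varrho(x)-\langle x',\nabla\varrho(x)\rangle\le\frac{|x'|^2}{2\varrho(x)}\wedge2|x'|\le2|x'|^{2-\vartheta}\varrho(x)^{\vartheta-1}.
\]
Since $b$ is bounded and $aa^T$ is Lipschitz and elliptic, it follows that
\[
\cA\varrho\le\frac1{2\varrho}\Big(d-\frac{|x|^2}{\varrho^2}\Big)+C\Theta(\varrho),\qquad|a^T\nabla\varrho|^2\ge\max\Big(\frac{|x|^2}{\varrho^2}-C\varrho,\ c\frac{|x|^2}{\varrho^2}\Big).
\]
For $K>0$ let $G(t):=\int_t^\infty u^{1-d}e^{-K(u+u^\vartheta/\vartheta)}\,du$. This function is decreasing and convex, and $G''(t)=|G'(t)|\big((d-1)/t+K\Theta(t)\big)$. Using convexity for the jump part, and $1-|x|^2/\varrho^2=r^2/\varrho^2$, we get
\[
\cA(G\circ\varrho)\ge G'(\varrho)\cA\varrho+\tfrac12G''(\varrho)|a^T\nabla\varrho|^2\ge|G'(\varrho)|\Big(-\frac{dr^2}{2\varrho^3}-C\Theta(\varrho)+cK\Theta(\varrho)\Big(1-\frac{r^2}{\varrho^2}\Big)\Big).
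\]
Choose $K$ with $cK=C+1$. Since $|G'(\varrho)|(\varrho^{-1}+\Theta(\varrho))\le C\varrho^{-d}$, we obtain
\[
\cA(G\circ\varrho)\ge|G'(\varrho)|-Cr^2\varrho^{-d-2}.
\]
The function $G\circ\varrho$ is in $C_b^2$, so $\mu(\cA(G\circ\varrho))=0$. The functions $r^2\varrho^{-d-2}$ form a constant multiple of an approximate identity. Letting $r\to0$ gives $C\mu(0)\ge\int|G'(|x|)|\mu(x)\,dx$. By Step 1 the right-hand side is bounded below.
\end{proof}

\subsection{Proof of Lemma \ref{lem:FK}}
\begin{proof}
Under A1, solutions started from $x$ and $x'$ satisfy $\E|X_t^x-X_t^{x'}|\le e^{Ct}|x-x'|$. So $g_t$ is Lipschitz. Continuity in $t$ follows from dominated convergence.

By the Markov property, $g_{t+u}=P_ug_t+ufg_t+o(u)$ in $L^2(\mu)$ as $u\downarrow0$. By invariance,
\[
\mu(g_{t+u}^2)=\mu(g_t^2)-\int\Var_x\big(g_t(X_u)\big)\mu(x)\,dx+2u\,\mu(fg_t^2)+o(u).
\]
Given $X_0=x$, the vector $(X_u-x)/\sqrt u$ converges in law to $a(x)W_1$. Indeed, a L\'evy process without Gaussian part is $o(\sqrt u)$ in probability, and the drift and the errors made by freezing $a$ and $\gamma$ at $x$ are $O(u)$ in $L^2$.

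The variance is lower semicontinuous for convergence in law. Hence
\[
\liminf_{u\downarrow0}u^{-1}\Var_x(g_t(X_u))\ge|a^T\nabla g_t|^2(x)
\]
wherever $g_t$ is differentiable, which is almost everywhere. Fatou's lemma ends the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:box}}
\begin{proof}
Extend $u$ to a compactly supported function of $H^1(\R^d)$ with comparable norm. Let $\mathcal K(x)=\int_0^\infty(4\pi t)^{-d/2}e^{-|x|^2/4t}dt$ be the Newtonian kernel. For $\phi\in L^2(S)$, Plancherel's formula and Schur's test give
\[
\Big(\int\phi u\Big)^2\le\|\nabla u\|_2^2\iint\mathcal K(x-x')\phi(x)\phi(x')\,dx\,dx'\le\|\nabla u\|_2^2\,\|\phi\|_2^2\,\sup_x\int_S\mathcal K(x-x')\,dx'.
\]
Moreover
\[
\frac1{|S|}\int_S\mathcal K(x-x')\,dx'\le\int_0^\infty\frac{dt}{\prod_i(h_i\vee\sqrt t)}\le\frac2{h_4\cdots h_d}\int_0^\infty\frac{dt}{(h_2\vee t)(h_3\vee t)}\le4V(h).
\]
Take $\phi=u1_S$.
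\end{proof}

\subsection{Proof of Lemma \ref{lem:Dor}}
\begin{proof}
The root is handled by Poincar\'e's inequality. For any other $v$, the vector $(D\theta(\phi))_v$ depends only on $\phi|_{v^-}$ and vanishes when $\phi$ is affine on $v^-$. Hence
\[
\sum_{|v|=j+1}|(D\theta(\phi))_v|^2\le C4^jd_j^2,
\]
where $d_j$ is the $L^2$ distance from $\phi$ to the functions that are affine on each square of generation $j$.

Let $(\phi_q)_{q\in\mathbb N^2}$ be the cosine coefficients of $\phi$, and split the series at $|q|=2^j$. Applying Poincar\'e's inequality twice on each square to the low frequencies gives $d_j^2\le C\sum_q\phi_q^2\,(1\wedge16^{-j}|q|^4)$. Finally $\sum_{j\ge0}4^j(1\wedge16^{-j}|q|^4)\le C|q|^2$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:gauss}}
\begin{proof}
With $\bar\chi=N^{-1}\sum_i\chi_i$, the matrix projected in the definition of $\hat\Gamma$ is $N^{-1}\sum_i\chi_i^{\otimes2}-\bar\chi^{\otimes2}$. The projection is a contraction and fixes $\Gamma$. So \eqref{eq:cov} with $q=4$ gives
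\[
\E\|\hat\Gamma-\Gamma\|_{HS}\le CK^2(N^{-1/2}+\alpha^{1/4}).
\]
Both $I-\hat\Gamma$ and $I-\Gamma$ lie between $I/2$ and $I$. By Pinsker's inequality, the corresponding centred Gaussian laws are within total variation distance $C\|\hat\Gamma-\Gamma\|_{HS}$. Conditioning on the $Z_i$, we may therefore replace $\hat\Gamma$ by $\Gamma$ in \eqref{eq:Y}.

We then use Lindeberg's method. For a measurable function $0\le\phi\le1$, put
\[
\phi_i:=\phi*\mathcal N\big(0,I-\tfrac iN\Gamma\big),\qquad S_i:=\E Z_1+N^{-1/2}(\chi_1+\dots+\chi_i).
\]
We must bound $\E\phi_N(S_N)-\phi_0(S_0)$. The smoothing covariances are at least $I/2$. By Bessel's inequality for Hermite polynomials, the first three derivative tensors of $\phi_i$ are thus bounded in Hilbert--Schmidt norm by a numerical constant.

With $G_i\sim\mathcal N(0,\Gamma)$ independent of everything else,
\[
\E\phi_i(S_i)-\E\phi_{i-1}(S_{i-1})=\E\phi_i\big(S_{i-1}+\chi_i/\sqrt N\big)-\E\phi_i\big(S_{i-1}+G_i/\sqrt N\big).
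\]
Expand both terms at $S_{i-1}$. The vectors $\chi_i$ and $G_i$ have the same mean and covariance. By \eqref{eq:cov} with $q=4$, the terms of order one and two contribute at most $C\alpha^{1/2}(KN^{-1/2}+K^2N^{-1})$. The remainders are at most $CK^3N^{-3/2}$. Summing over $i$ gives the bound $CK^3((N\alpha)^{1/2}+N^{-1/2})$, and the lemma follows.
\end{proof}

\end{document}
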